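\documentclass[a4paper, 11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{a4wide}

\title{Symmetric subgroups of Kac--Moody groups \\ are acylindrically hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{btheorem}{Main Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\maketitle

\begin{abstract}
We associate a quasi-tree with every building of finite rank and determine which groups of automorphisms act on it acylindrically. We also give a criterion for acylindrical hyperbolicity which allows infinite chamber stabilisers. As an application, the fixed point group of any involution of the second kind of a split Kac--Moody group of indefinite type, over any field, is acylindrically hyperbolic modulo the centre. This extends a theorem of Caprace--Hume on the Chevalley involution. We further obtain an alternative for arbitrary subgroups of these groups, and an explicit acylindrical action of the real orthogonal forms.
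\end{abstract}

\section{Introduction}

An isometric action is \textbf{acylindrical} if for every $\eps$ there are $R$ and $N$ such that, for any two points at distance at least $R$, at most $N$ group elements move both by at most $\eps$. A group with a non-elementary acylindrical action on a hyperbolic space is called \textbf{acylindrically hyperbolic} \cite{Os}. Such a group is SQ-universal and has non-abelian free normal subgroups \cite{DGO}.

Caprace and Hume \cite{CH} found examples in Kac--Moody theory. Let $\mathcal G_A(F)$ be the split simply connected Kac--Moody group of type $A$ over a field $F$. They proved that its \textbf{orthogonal form} $\mathcal K_A(F)$, the fixed point group of the Chevalley involution, is acylindrically hyperbolic when $A$ is of irreducible, non-spherical, non-affine type.

The Chevalley involution belongs to a large family. An automorphism is \textbf{of the second kind} if it maps the positive Borel subgroup $B^+$ to a conjugate of the negative one $B^-$. Involutions of the second kind include the twists of the Chevalley involution by diagonal, diagram and field automorphisms, and the involutions attached to Satake diagrams; see \cite{KW, GHM}. We call their fixed point groups \textbf{symmetric subgroups}. Our first goal is to treat all of them.

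\begin{btheorem}
Let $A$ be a generalised Cartan matrix of irreducible, non-spherical type, which is non-affine or of size $2$. Let $F$ be any field, let $G=\mathcal G_A(F)$ and let $Z$ be the centre of $G$.

Then for every involution $\theta$ of $G$ of the second kind, the group $G^\theta/(G^\theta\cap Z)$ is acylindrically hyperbolic. The group $G^\theta$ itself is acylindrically hyperbolic if and only if $G^\theta\cap Z$ is finite.
\end{btheorem}

There is no restriction on the size or the characteristic of $F$, and $\theta$ is an abstract automorphism. The intersection $G^\theta\cap Z$ is finite whenever $\det A\neq0$. It is also finite for the Chevalley involution, so we recover the theorem of Caprace--Hume.

Some other cases were known over finite fields. There a symmetric subgroup is often a lattice in the automorphism group of a building \cite{GM}, and it is then acylindrically hyperbolic by \cite[Cor.~3.6 and Rem.~3.7]{CH}; see also \cite[Th.~7.2]{BH}. Over infinite fields, the criterion \cite[Th.~1.3]{CH} asks for a chamber with finite stabiliser whose orbit contains a large part of an apartment. For a general involution the chamber stabilisers contain tori and unipotent groups, so a different criterion is needed. We make no claim about affine types of size at least~$3$, or about non-split groups over infinite fields.

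\subsection{Intermediate results}

The Main Theorem rests on two results about arbitrary buildings, each of which has further consequences for Kac--Moody groups.

Let $X$ be a building of finite rank. Two disjoint walls of an apartment are \textbf{strongly separated} if no wall of that apartment crosses both. For chambers $x$ and $y$, let $\kappa(x,y)$ be the largest number of pairwise strongly separated walls which separate $x$ from $y$ in an apartment containing them. Let $Y(X)$ be the graph whose vertices are the chambers, two of them being joined if $\kappa(x,y)\leq2$.

\begin{theorem}\label{thm:acyl}
The graph $Y(X)$ is quasi-isometric to a tree. A group $H$ acting on $X$ by type-preserving automorphisms acts acylindrically on $Y(X)$ if and only if there are $R_0$ and $N_0$ such that $|H_x\cap H_y|\leq N_0$ whenever $\kappa(x,y)\geq R_0$.
\end{theorem}

The construction is modelled on $\mathrm{CAT}(0)$ cube complexes. Strong separation is due to Behrstock--Charney \cite{BC}, the function $\kappa$ is the analogue of Genevois' metric $\delta_0$ \cite{Gen}, and $Y(X)$ plays the role of Hagen's contact graph \cite{Hag}. Valiunas \cite{Val} proved acylindricity on the contact graph for graph products, which correspond to right-angled buildings. For Coxeter groups, which correspond to thin buildings, Cashen--Chu--Tao \cite{CCT} have constructed a largest acylindrical action. The new point in Theorem~\ref{thm:acyl} is that it covers thick buildings of any type, where walls are only defined one apartment at a time.

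The argument of \cite{CH} produces a hyperbolic space from the choice of a single element. For the real orthogonal forms we can now use one canonical space, which serves for all subgroups at once.

\begin{corollary}\label{cor:real}
Let $A$ be as in the Main Theorem, let $F$ be a formally real field (e.g.\ $F=\R$) and let $X^+$ be the positive building of $\mathcal G_A(F)$. Then the action of $\mathcal K_A(F)$ on $Y(X^+)$ is acylindrical and non-elementary. Hence every subgroup with unbounded orbits is virtually cyclic or acylindrically hyperbolic.
\end{corollary}

The second result allows infinite stabilisers. An action on $X$ satisfies the \textbf{chain condition} if every descending sequence of pointwise stabilisers of non-empty sets of chambers is eventually constant.

\begin{theorem}\label{thm:chain}
Let $H$ act on $X$ by type-preserving automorphisms. Assume that the chain condition holds and that $H$ has unbounded orbits on $Y(X)$. Then either every finitely generated subgroup of $H$ has a finite orbit on $X$, or $H$ has a normal subgroup $N$ fixing a chamber such that $H/N$ is virtually cyclic or acylindrically hyperbolic.
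\end{theorem}

This leads to the following alternative, in which $\theta$ need not be an involution.

\begin{corollary}\label{cor:subgroups}
Let $G$ be as in the Main Theorem, let $\theta$ be any automorphism of the second kind and let $H$ be any subgroup of $G^\theta$. Then at least one of the following holds.
\begin{enumerate}
\item $H$ has bounded orbits on $Y(X^+)$.
\item Every finitely generated subgroup of $H$ is virtually solvable.
\item $H$ has a solvable normal subgroup with acylindrically hyperbolic quotient.
\end{enumerate}
\end{corollary}

To deduce the Main Theorem we must find a loxodromic element and show that $N$ is finite modulo $Z$. Both steps come from a study of the chambers $x$ for which the codistance from $x$ to $\theta x$ is shortest.

\subsection*{Plan of the paper}
Section~\ref{sec:KM} collects what we need on Kac--Moody groups. The graph $Y(X)$ is studied in Section~\ref{sec:tree}. Theorems~\ref{thm:acyl} and~\ref{thm:chain} are proved in Sections~\ref{sec:acyl} and~\ref{sec:chain}. In Section~\ref{sec:app} we return to symmetric subgroups and prove the Main Theorem and the two corollaries.

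\section{Symmetric subgroups}\label{sec:KM}

Our references are \cite{Tits, Mar} for Kac--Moody groups and \cite[Ch.~5 and~8]{AB} for twin buildings. Let $A$ be as in the Main Theorem, of size $n$. Its Weyl group $(W,S)$ is irreducible and infinite, and is either non-affine or infinite dihedral. We call such a Coxeter system \textbf{admissible}.

The group $G=\mathcal G_A(F)$ has a torus $T\cong\Z^n\otimes F^\times$, on which $W$ acts through the first factor. It has root groups $U_\alpha\cong F$ indexed by the real roots, and homomorphisms $\psi_s\colon\SL_2(F)\to G$ with image $\langle U_{\alpha_s},U_{-\alpha_s}\rangle$ for $s\in S$. It acts on a thick twin building $(X^+,X^-)$ with Weyl-distance $\delta$ and codistance $\delta^*$. The kernel of this action is $Z=\{t\in T\mid\alpha_s(t)=1\text{ for all }s\}$. The groups $B^\pm$ are the stabilisers of opposite chambers $C^\pm$, and $T$ is the pointwise stabiliser of the twin apartment $\Sigma$ which they span. For $J\subseteq S$ spherical, $w_J$ denotes the longest element of $W_J$. We use the following standard facts.

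\begin{itemize}
\item[(T1)] On an $s$-panel, the codistance to a given chamber of the other half takes two values $w$ and $sw$, and the longer one is taken exactly once. In particular, if $\delta^*(x,y)=w_J$ and $\delta(x',x)\in W_J$, then $\delta^*(x',y)=\delta(x',x)w_J$.
\item[(T2)] $G$ is transitive on the pairs in $X^+\times X^-$ with a given codistance. The stabiliser of $(C^+,wC^-)$ is a solvable group of the form $TU_{\beta_1}\cdots U_{\beta_m}$, with $m=\ell(w)$.
\item[(T3)] A root $\alpha$ corresponds to a twin root of $\Sigma$. The image of $U_\alpha$ in $G/Z$ is the group of all automorphisms fixing pointwise each panel that has two chambers in this twin root.
\end{itemize}

The next lemma is well known, cf.\ \cite{GHM}.

\begin{lemma}\label{lem:flip}
An involution $\theta$ of the second kind induces an involution of $X^+\sqcup X^-$ which swaps the two halves and satisfies $\theta(gx)=\theta(g)\theta x$. There is an automorphism $\tau$ of $(W,S)$ with $\tau^2=1$ such that $\delta(\theta x,\theta y)=\tau\delta(x,y)$ and $\delta^*(\theta x,\theta y)=\tau\delta^*(x,y)$.
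\end{lemma}

\begin{proof}
Identify chambers with their stabilisers. Panels correspond to the minimal subgroups properly containing a chamber stabiliser. So $\theta\colon X^+\to X^-$ is an isomorphism up to an automorphism $\tau$ of $(W,S)$. Two chambers $x$ and $y$ are opposite if and only if $G_y$ moves $x$ within each panel of $x$, so $\theta$ preserves opposition. Moreover $\delta^*(x,y)$ is the shortest element $\delta(x,x')$ with $x'$ opposite $y$. This gives the formula for $\delta^*$ when $x\in X^+$, and then for $x\in X^-$ by taking inverses. Applying it twice gives $\tau^2=1$.
\end{proof}

\begin{lemma}\label{lem:noeth}
Let $H\leq G$ be such that $H_x$ fixes a chamber of $X^-$ for every $x\in X^+$. Then the action of $H$ on $X^+$ satisfies the chain condition, and its chamber stabilisers are solvable.
\end{lemma}

\begin{proof}
By (T2) it suffices to check the chain condition for $Q=TU_{\beta_1}\cdots U_{\beta_m}$. Let $V$ be the $G$-module over $F$ obtained from the standard $\Z$-form of an integrable module with regular dominant highest weight \cite[Ch.~7]{Mar}. The stabiliser of the highest weight line is $B^+$, so every chamber stabiliser is the stabiliser of a line. The torus acts by characters on weight spaces, and each root group acts on each vector polynomially. Hence for $v\in V$ the orbit map $(F^\times)^n\times F^m\to Q\to V$ is a regular map into a finite-dimensional subspace. The pointwise stabiliser in $Q$ of any set of chambers is therefore Zariski closed in these coordinates, and the Zariski topology is Noetherian.
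\end{proof}

\section{A quasi-tree associated with a building}\label{sec:tree}

In Sections~\ref{sec:tree}--\ref{sec:chain}, $X$ is the set of chambers of a building of type $(W,S)$ with $n=|S|$ finite. The gallery distance is denoted by $d$, and all automorphisms are type-preserving. Chambers $x_0,\dots,x_k$ are \textbf{aligned} if a minimal gallery passes through them in this order. Equivalently, the product $\delta(x_0,x_1)\cdots\delta(x_{k-1},x_k)$ is reduced. We write $I(x,y)$ for the set of $p$ such that $x,p,y$ are aligned. This set is finite and convex, and it lies in every apartment containing $x$ and $y$. An automorphism fixing $x$ and $y$ fixes it pointwise.

\subsection{Strongly separated walls}

Two walls of an apartment \textbf{cross} if each half-space of one meets each half-space of the other. This happens exactly when the walls are distinct and the product of their reflections has finite order. A \textbf{strong chain} is a set of pairwise strongly separated walls separating two given chambers. The number $\kappa(x,y)$ depends only on $\delta(x,y)$, and $\kappa$ satisfies the triangle inequality within an apartment. If $p,q\in I(x,y)$ then $\kappa(p,q)\leq\kappa(x,y)$.

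Fix a minimal gallery from $x$ to $y$ in an apartment. A chamber is \textbf{ahead} of a wall traversed by this gallery if it lies on the side of $y$, and \textbf{behind} it otherwise. For distinct such walls, write $m<m'$ if every chamber ahead of $m'$ is ahead of $m$. In that case $m$ is traversed first. Two distinct walls of the gallery either cross or are comparable.

\begin{lemma}\label{lem:order}
The walls of the gallery have the following properties.
\begin{enumerate}
\item If $m_0\leq m<m'\leq m_1$ and $m,m'$ are strongly separated, then so are $m_0,m_1$.
\item Let $m<m'$ be strongly separated. Then $\mu<m'$ for every wall $\mu$ traversed before $m$, and $m<\nu$ for every wall $\nu$ traversed after $m'$.
\item Let $a_i<b_i<c_i$ be strong chains such that $a_{i+1}$ is traversed no earlier than $c_i$. Then the $b_i$ form a strong chain.
\end{enumerate}
\end{lemma}

\begin{proof}
A wall crossing $m_0$ and $m_1$ crosses every wall between them, whence (i). In (ii), the wall $\mu$ fails to cross one of $m,m'$ and is then smaller than it; the case of $\nu$ is symmetric. In (iii) we get $b_i<a_{i+1}<b_{i+1}$ from (ii), and (i) applies.
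\end{proof}

\begin{lemma}\label{lem:concat}
If $x,p,q$ and $p,q,y$ are aligned and $\kappa(p,q)\geq2$, then $x,p,q,y$ are aligned.
\end{lemma}

\begin{proof}
This is a statement about the product $\delta(x,p)\delta(p,q)\delta(q,y)$, so we may assume that $X$ is an apartment. If it fails, some wall separates $\{x,y\}$ from $\{p,q\}$. Every wall separating $p$ from $q$ separates $\{x,p\}$ from $\{q,y\}$, and so crosses that wall. This contradicts $\kappa(p,q)\geq2$.
\end{proof}

\subsection{Triangles}

The following lemma is the key to passing from apartments to buildings. Its conclusion is exact rather than coarse.

\begin{lemma}\label{lem:thin}
Let $x,p,q,y$ be aligned, with $\kappa(p,q)\geq5$. Then for every $z\in X$ we have $p\in I(x,z)$ or $q\in I(z,y)$.
\end{lemma}

\begin{proof}
Fix a minimal gallery through $x,p,q,y$, an apartment containing it, and a strong chain $m_1<\dots<m_5$ between $p$ and $q$. Among the walls between $p$ and $q$, say that $a$ are traversed before $m_3$ and $b$ after it.

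Suppose that $p\notin I(x,z)$. Let $z'$ be the image of $z$ under the retraction onto the apartment centred at $p$. Since $\delta(p,z')=\delta(p,z)$, we have $p\notin I(x,z')$. So $z'$ is behind some wall $\mu$ traversed between $x$ and $p$. By Lemma~\ref{lem:order}(ii) we have $\mu<m_2<\nu$ whenever $\nu$ is $m_3$ or is traversed after $m_3$. Thus $z'$ is behind at least $b+1$ of the walls between $p$ and $q$. As the retraction does not increase distances,
\[
d(z,q)\geq d(z',q)\geq d(z',p)+(b+1)-a=d(z,p)+b+1-a.
\]
Symmetrically, $q\notin I(z,y)$ implies $d(z,p)\geq d(z,q)+a+1-b$. These two inequalities are incompatible.
\end{proof}

\begin{corollary}\label{cor:stable}
Let $x,y,z,x',y'\in X$ and $p\in I(x,y)$.
\begin{enumerate}
\item If $\kappa(p,y)\geq\kappa(z,y)+6$, then $p\in I(x,z)$.
\item If $\kappa(x,x'),\kappa(y,y')\leq r$ and $\kappa(p,x),\kappa(p,y)\geq r+6$, then $p\in I(x',y')$.
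\item $\kappa(x,y)\leq\kappa(x,z)+\kappa(z,y)+6$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), take a largest strong chain between $p$ and $y$, and let $q$ be the chamber just after its fifth wall on a minimal gallery. Then $\kappa(q,y)>\kappa(z,y)$, so $q\notin I(z,y)$ and Lemma~\ref{lem:thin} applies. Assertion (ii) follows by applying (i) twice. If (iii) failed, there would be $p\in I(x,y)$ with $\kappa(x,p)>\kappa(x,z)$ and $\kappa(p,y)\geq\kappa(z,y)+6$, contradicting (i).
\end{proof}

For a convex set of chambers $X'\subseteq X$, let $Y(X')$ be the subgraph of $Y(X)$ induced on $X'$.

\begin{proposition}\label{prop:tree}
The graph $Y(X')$ is quasi-isometric to a tree, and its distance $d_Y$ satisfies $\kappa/8\leq d_Y\leq\kappa+1$ on $X'$. Minimal galleries and geodesics of $Y(X')$ with the same endpoints are at uniformly bounded Hausdorff distance.
\end{proposition}

\begin{proof}
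The lower bound follows from Corollary~\ref{cor:stable}(iii). For the upper bound, cut a minimal gallery at $x=p_0,p_1,\dots,p_k=y$, where $p_{i+1}$ is the last chamber with $\kappa(p_i,p_{i+1})\leq2$. For $i\leq k-2$ there is a strong chain of three walls between $p_i$ and the successor of $p_{i+1}$. Hence $\kappa(x,y)\geq k-1$ by Lemma~\ref{lem:order}(iii).

Let $p\in I(x,y)$ and let $x=z_0,\dots,z_k=y$ be any path in $Y(X')$. If $\kappa(p,z_i)\geq8$ for all $i$, then Corollary~\ref{cor:stable}(i) gives $p\in I(x,z_i)$ by descending induction. So $p=z_0$, which is absurd. Thus every path from $x$ to $y$ passes within distance $8$ of $p$.

In particular a minimal gallery from $x$ to $y$ lies in the $8$-neighbourhood of any geodesic. Let $o$ be a vertex of that geodesic. The gallery has two consecutive chambers lying within distance $8$ of the parts before and after $o$ respectively, so it passes within distance $25$ of $o$. Therefore every path from $x$ to $y$ passes within distance $33$ of $o$. By Manning's bottleneck criterion \cite[Th.~4.6]{Man05}, $Y(X')$ is quasi-isometric to a tree.
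\end{proof}

From now on we pass freely between bounds on $\kappa$ and bounds on $d_Y$.

\subsection{Loxodromic elements}

Adapting the use of straight elements in \cite[\S5]{CH}, we call $(h,p)$ a \textbf{straight pair} if $h$ is an automorphism, $p$ is a chamber, $h^{-1}p,p,hp$ are aligned and $\kappa(p,hp)\geq3$. By Lemma~\ref{lem:concat} all the chambers $h^jp$ then lie in order on a bi-infinite minimal gallery. We call $\{h^jp\mid j\in\Z\}$ the \textbf{axis} of the pair. Lemma~\ref{lem:order}(iii) gives $\kappa(p,h^jp)\geq|j|$, so $h$ is loxodromic on $Y(X)$.

\begin{lemma}\label{lem:straight}
If $h$ is loxodromic on $Y(X)$, then $(h^k,p)$ is a straight pair for some $k>0$ and $p\in X$.
\end{lemma}

\begin{proof}
Fix $x\in X$. By Proposition~\ref{prop:tree} and the Morse lemma, there is $r$ such that for every $k$ some $p\in I(h^{-k}x,h^kx)$ has $\kappa(p,x)\leq r$. For $k$ large, Corollary~\ref{cor:stable}(ii) gives $p\in I(h^{-k}p,h^kp)$, and $\kappa(p,h^kp)\geq3$.
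\end{proof}

\begin{lemma}\label{lem:word}
If $(W,S)$ is admissible, there is $w\in W$ with $\ell(w^2)=2\ell(w)$ and $\kappa(1,w)\geq3$.
\end{lemma}

\begin{proof}
The Coxeter complex contains two strongly separated walls. This is clear for the infinite dihedral group. For irreducible, non-spherical, non-affine groups it is shown in \cite[proof of Prop.~5.1]{CH}, using \cite[Prop.~5.1]{CS}. The translates of these walls under the group generated by their reflections $r,r'$ form a bi-infinite sequence of pairwise strongly separated walls. So $rr'$ is loxodromic on $Y(W)$, and Lemma~\ref{lem:straight} provides $w=\delta(p,(rr')^kp)$.
\end{proof}

\section{Acylindricity}\label{sec:acyl}

We first treat the action of $W$ on its Coxeter complex, where $\kappa$ satisfies the triangle inequality. The wall of a half-space $\alpha$ is denoted by $\partial\alpha$.

\subsection{Coxeter groups}

\begin{lemma}\label{lem:cox}
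There is an integer $k_0>0$, depending only on $(W,S)$, such that the following hold for all $g\in W$.
\begin{enumerate}
\item If $g$ stabilises two half-spaces with strongly separated walls, then $g$ has finite order.
\item If $g\alpha\subsetneq\alpha$ and $\partial\alpha$ is strongly separated from some $g^k\partial\alpha$, then it is strongly separated from $g^{k_0}\partial\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $m,m'$ be the walls and let $a,b$ be chambers adjacent to $m,m'$ respectively. A wall separating $a$ from $g^ka$ crosses $m$, and a wall separating $b$ from $g^kb$ crosses $m'$. No wall does both. So every wall of the first kind separates $a$ from $b$, or $g^ka$ from $g^kb$. Hence $d(a,g^ka)\leq2d(a,b)$ for all $k$.

(ii) Identify half-spaces with roots in the standard $n$-dimensional representation of $W$, with its invariant form $(\cdot,\cdot)$. The walls $\partial\alpha$ and $\partial\beta$ cross if and only if $|(\alpha,\beta)|<1$. The set $E$ of values taken by $(\alpha,\beta)$ on crossing pairs is finite, since finite subgroups of $W$ are conjugate into spherical standard parabolic subgroups. Put $k_0=|E|^n+n$.

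Suppose that $\partial\beta$ crosses $\partial\alpha$ and $g^{k_0}\partial\alpha$. Then $c_j=(\beta,g^j\alpha)$ lies in $E$ for $0\leq j\leq k_0$, so two blocks of $n$ consecutive terms in this range coincide. By the Cayley--Hamilton theorem, such a block determines the whole sequence $(c_j)_{j\in\Z}$. The sequence is thus periodic, with all its values in $E$. So $\partial\beta$ crosses every $g^j\partial\alpha$, contrary to the hypothesis.
\end{proof}

\begin{proposition}\label{prop:cox}
For every integer $\eps\geq0$ there are $R$ and $N$ such that, whenever $\kappa(x,y)\geq R$, the set
$P_\eps=\{w\in W\mid\kappa(x,wx)\leq\eps,\ \kappa(y,wy)\leq\eps\}$
has at most $N$ elements.
\end{proposition}

\begin{proof}
Let $W_0$ be a torsion-free normal subgroup of finite index. As in \cite{DJ}, a wall never crosses one of its $W_0$-translates, because the product of the two reflections lies in $W_0$. Since $P_\eps^{-1}P_\eps\subseteq P_{2\eps}$, it suffices to bound $|P_\eps\cap W_0|$ for each $\eps$.

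For a $W_0$-orbit $\mathcal O$ of half-spaces, let $\alpha_1\supsetneq\dots\supsetneq\alpha_L$ be all its members which contain $y$ but not $x$. There are finitely many orbits. So for $R$ large we can choose $\mathcal O$ and indices $i_1<\dots<i_{5\eps+2}$ whose walls form a strong chain. Let $\mathcal J=[i_{2\eps+1},i_{3\eps+2}]$.

Let $w\in P_{2\eps}\cap W_0$ and $j\in\mathcal J$. Then $\alpha_j$ contains $w^{-1}y$, as otherwise $2\eps+1$ walls of the strong chain would separate $y$ from $w^{-1}y$. Likewise $\alpha_j$ does not contain $w^{-1}x$. So $w\alpha_j$ is again in our list. Consecutive members of the list are characterised by having no member of $\mathcal O$ strictly between them. Hence there is an integer $\sigma(w)$ with
\[
w\alpha_j=\alpha_{j+\sigma(w)}\quad\text{for all }j\in\mathcal J.
\]
The map $\sigma$ is injective by Lemma~\ref{lem:cox}(i). By the symmetry between $x$ and $y$, it remains to bound the number $l$ of positive values of $\sigma$ on $P_\eps\cap W_0$. Assume $l>0$, let $D=\sigma(w)$ be the largest value, and put $i=i_{2\eps+1}$.

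We claim that a strong chain among $\partial\alpha_i,\dots,\partial\alpha_{i+D}$ has at most $\eps+1$ members. Let $\lambda(j)$ be the largest size of a strong chain among $\partial\alpha_1,\dots,\partial\alpha_j$. Apply $w^{-1}$ to a chain realising $\lambda(i+D)$. The resulting half-spaces contain $\alpha_i$ but not $w^{-1}x$. At most $\eps$ of them contain $x$, and the others are among $\alpha_1,\dots,\alpha_i$. Thus $\lambda(i+D)\leq\lambda(i)+\eps$. On the other hand, a strong chain of size $t$ as in the claim gives $\lambda(i+D)\geq\lambda(i)+t-1$ by Lemma~\ref{lem:order}(i). The claim follows. It implies in particular that $i+D\in\mathcal J$.

Among $0$ and the $l$ positive values there are two, say $\sigma(u)<\sigma(u')$, whose difference $e$ is at most $D/l$. Then $g=u^{-1}u'$ lies in $P_{2\eps}\cap W_0$, and evaluating at $\alpha_i$ shows that $\sigma(g)=e$. So $g^k\alpha_i=\alpha_{i+ke}$ as long as $i+(k-1)e\in\mathcal J$. For some such $k$ the index $i+ke$ is at least $i_{2\eps+2}$, and then $g^k\partial\alpha_i$ is strongly separated from $\partial\alpha_i$. By Lemma~\ref{lem:cox}(ii), the walls $g^{jk_0}\partial\alpha_i$ with $0\leq jk_0\leq l$ form a strong chain. Their indices lie in $[i,i+D]$, so the claim gives $l<k_0(\eps+1)$.
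\end{proof}

\subsection{Buildings}

\begin{proof}[Proof of Theorem~\ref{thm:acyl}]
The first assertion is part of Proposition~\ref{prop:tree}, and the condition on stabilisers is clearly necessary for acylindricity. Assume that it holds and fix an integer $\eps\geq0$.

Let $\kappa(x,y)$ be large and let $\mathcal A$ be an apartment containing $x$ and $y$. Choose $x,p,q,y$ aligned with $\kappa(x,p)=\kappa(q,y)=\eps+6$. Then $\kappa(p,q)\geq\kappa(x,y)-2\eps-12$.

Suppose that $g\in H$ satisfies $\kappa(x,gx),\kappa(y,gy)\leq\eps$. Applying Corollary~\ref{cor:stable}(ii) to $I(gx,gy)$, we find $gp,gq\in I(x,y)\subseteq\mathcal A$. Let $w_g$ be the automorphism of $\mathcal A$ with $w_gp=gp$. Since $\delta(gp,gq)=\delta(p,q)$, we also have $w_gq=gq$. By Corollary~\ref{cor:stable}(iii), both $\kappa(p,w_gp)$ and $\kappa(q,w_gq)$ are at most $3\eps+24$. Proposition~\ref{prop:cox} therefore bounds the number of possible $w_g$ in terms of $\eps$. Finally $w_g$ determines the coset $g(H_p\cap H_q)$, which has at most $N_0$ elements.
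\end{proof}

\section{Acylindrical hyperbolicity and the chain condition}\label{sec:chain}

A loxodromic element $h$ of a group acting on a hyperbolic space is \textbf{WPD} if, for some (hence any) point $p$ and every $\eps$, there is $k$ such that only finitely many elements move both $p$ and $h^kp$ by at most $\eps$. By \cite[Th.~1.2]{Os}, a group is acylindrically hyperbolic if and only if it is not virtually cyclic and has an action with a loxodromic WPD element.

\subsection{Producing WPD elements}

The last step of the next proof is the analogue for buildings of a criterion of Minasyan--Osin for trees \cite{MO}; compare also \cite[Th.~1.2]{CH}.

\begin{proposition}\label{prop:wpd}
Let $H$ act on $X$ with the chain condition, and let $(h_0,p_0)$ be a straight pair with $h_0\in H$. Then $H$ has a normal subgroup $N$ fixing $p_0$ such that $H/N$ acts on $Y(X^N)$ with a loxodromic WPD element.
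\end{proposition}

Here $X^N$ is the convex set of chambers fixed by $N$.

\begin{proof}
For a straight pair $(h,p)$ with $h\in H$, let $E(h,p)$ be the pointwise stabiliser of its axis. The group $E_{i,j}=H_{h^ip}\cap H_{h^jp}$ decreases as the interval $[i,j]$ grows. By the chain condition, the sequences $E_{0,k}$ and $E_{-k,0}$ are constant for $k$ at least some $k_1$. Conjugating by powers of $h$, we get $E_{i,j}=E_{i,j+1}=E_{i-1,j}$ for $j-i\geq k_1$. Hence
\begin{equation}\label{eq:E}
H_{h^ip}\cap H_{h^jp}=E(h,p)\quad\text{whenever }j-i\geq k_1.
\end{equation}
Together with Corollary~\ref{cor:stable}(ii), this has the following consequence.
\begin{itemize}
\item[$(*)$] If $\kappa(x,h^ip),\kappa(y,h^jp)\leq r$ and $j-i\geq k_1+2r+12$, then $H_x\cap H_y\leq E(h,p)$.
\end{itemize}

Use the chain condition again to choose $(h,p)$ such that $N=E(h,p)$ is minimal among the groups of this form contained in $E(h_0,p_0)$. To see that $N$ is normal, let $g\in H$ and put $(h_1,p_1)=(ghg^{-1},gp)$. It suffices to show that $N\leq E(h_1,p_1)=gNg^{-1}$.

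If $h$ and $h_1$ share a limit point in $\partial Y(X)$, then a half of the axis of $(h_1,p_1)$ stays within bounded distance of the axis of $(h,p)$. So $N\leq E(h_1,p_1)$ by $(*)$.

Otherwise the Gromov products $(h_1^{-k}p\mid h^kp)_p$ and $(h^{-k}p\mid h_1^kp)_p$ are bounded independently of $k$. Put $h_2=h^kh_1^k$. For $k$ large, the broken geodesic through the points $h_2^jp$ and $h_2^jh^kp$, $j\in\Z$, is then a quasi-geodesic with constants independent of $k$. It passes through $h_1^{-k}p$, $p$ and $h^kp$. In particular $h_2$ is loxodromic, and Lemma~\ref{lem:straight} gives a straight pair $(h_2^m,p_2)$. By Proposition~\ref{prop:tree} and the Morse lemma, a bi-infinite minimal gallery through its axis passes within a distance independent of $k$ of those three points. The group $E(h_2^m,p_2)$ fixes this gallery pointwise. For $k$ large, $(*)$ therefore gives
\[
E(h_2^m,p_2)\leq N\cap E(h_1,p_1).
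\]
By minimality $E(h_2^m,p_2)=N$, so again $N\leq E(h_1,p_1)$.

It remains to check that $h$ is WPD for $H/N$. Given an integer $\eps\geq0$, put $i=\eps+6$, $a=h^ip$, $b=h^{i+k_1}p$ and $q=h^{2i+k_1}p$. If $\kappa(p,gp),\kappa(q,gq)\leq\eps$, then $ga$ and $gb$ lie in the finite set $I(p,q)$ by Corollary~\ref{cor:stable}(ii). By~\eqref{eq:E}, the elements $g$ in question lie in finitely many cosets of $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
If $H$ contains a loxodromic element, we apply Lemma~\ref{lem:straight} and Proposition~\ref{prop:wpd}. Otherwise the action is parabolic and fixes a point $\xi\in\partial Y(X)$.

Let $H_1\leq H$ be finitely generated. A finitely generated group acting on a quasi-tree without loxodromic elements has bounded orbits \cite[\S3]{Man06}. As $H_1$ also fixes $\xi$, there is $r$ such that $\kappa(x,gx)\leq r$ for all $g\in H_1$ and all chambers $x$ on a fixed quasi-geodesic ray to $\xi$. Choose $x$ and $y$ far apart on this ray, and $p\in I(x,y)$ with $\kappa(p,x),\kappa(p,y)\geq r+6$. By Corollary~\ref{cor:stable}(ii), the orbit $H_1p$ lies in the finite set $I(x,y)$.
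\end{proof}

\subsection{Producing straight pairs}

A set of chambers $\cC$ is \textbf{extendable} if every panel which meets $\cC$ contains at least two chambers of $\cC$.

\begin{proposition}\label{prop:ext}
Assume that $(W,S)$ is admissible. Let $H$ act on $X$, and let $\cC$ be an extendable set which is a finite union of $H$-orbits and contains three chambers of some panel. Then there is a straight pair $(h,p)$ with $h\in H$ and $p\in\cC$, and $H$ is not virtually cyclic.
\end{proposition}

\begin{proof}
From any chamber of $\cC$ there are galleries in $\cC$ of every type. Let $w$ be as in Lemma~\ref{lem:word}. All products $w\cdots w$ are reduced by Lemma~\ref{lem:concat}, so there are chambers $c_0,c_1,\ldots\in\cC$ with $\delta(c_i,c_j)=w^{j-i}$ for $i<j$. Two of them lie in the same orbit, say $hc_i=c_j$. Then $(h,c_i)$ is a straight pair.

Suppose that $H$ is virtually cyclic. Then $\cC$ is a finite union of $\langle h\rangle$-orbits. So it lies within bounded gallery distance of the axis, and its balls for the gallery distance grow linearly. Every element of $W$ occurs as $\delta(c_0,c)$ with $c\in\cC$, so $W$ has linear growth. If $W$ is non-affine, this contradicts the fact that it has exponential growth \cite{dlH}. If $W$ is infinite dihedral, then $X$ is a tree, and the three chambers of a panel extend to rays in $\cC$ with three distinct ends. This is again a contradiction.
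\end{proof}

\section{Applications}\label{sec:app}

We return to the notation of Section~\ref{sec:KM}. In \S\ref{sec:min} and \S\ref{sec:main}, $\theta$ is an involution of the second kind and
\[
K=(G/Z)^\theta.
\]
In these two subsections we write $T$, $U_\alpha$ and $\psi_s$ for the corresponding objects in $G/Z$. By (T3), if $\theta$ stabilises $\Sigma$ then it permutes the groups $U_\alpha$ as it permutes the twin roots.

\subsection{Chambers of minimal codistance}\label{sec:min}

For $x\in X^+$ put $f(x)=\delta^*(x,\theta x)$. This $K$-invariant function is the $\theta$-codistance of \cite{GHM}. Lemmas~\ref{lem:panel} and~\ref{lem:min} belong to the theory developed there. We prove them in a form valid in every characteristic.

\begin{lemma}\label{lem:panel}
Let $P$ be the $s$-panel of $x$, let $w=f(x)$, and let $v$ be the shortest element of $\langle s\rangle w\langle\tau(s)\rangle$.
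\begin{enumerate}
\item If $sw\neq w\tau(s)$, then $f=v$ on $P$, except at one chamber, where $f=sv\tau(s)$ has length $\ell(v)+2$.
\item If $sw=w\tau(s)$, then the condition $\delta^*(y,\theta\iota y)=sv$ defines a permutation $\iota$ of $P$ with $\iota^2=1$. We have $f(y)=sv$ if $\iota y=y$, and $f(y)=v$ otherwise. If $g$ and $\theta(g)$ stabilise $P$, then $\iota g=\theta(g)\iota$ on $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u^*=\tau(u)^{-1}$. Then $\delta^*(y',\theta y)=\delta^*(y,\theta y')^*$ for $y,y'\in X^+$, so the values of $f$ are fixed by $*$. The map $*$ preserves the double coset and preserves length, so it fixes $v$.

In case (i) the double coset has four elements, and $*$ swaps $sv$ and $v\tau(s)$. By (T1) exactly one pair in $P\times\theta P$ has codistance $sv\tau(s)$, and by symmetry it is of the form $(y,\theta y)$. In case (ii) the double coset is $\{v,sv\}$, and $\iota$ is well defined by (T1). It is an involution by the same symmetry. The last assertion follows from $\delta^*(gy,\theta(\theta(g)\iota y))=\delta^*(gy,g\theta\iota y)=sv$.
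\end{proof}

\begin{lemma}\label{lem:min}
A shortest value of $f$ has the form $w_J$, where $J$ is spherical, $\tau(J)=J$ and $sw_J=w_J\tau(s)$ for $s\in J$. The set $M=f^{-1}(w_J)$ is a union of $J$-residues. For each $x\in M$ we may assume, after conjugating $\theta$ by an element of $G$, that $x=C^+$, that $\theta\Sigma=\Sigma$, and that
\begin{equation}\label{eq:theta}
\theta(wC^\pm)=w_J\tau(w)C^\mp,\qquad \theta\alpha_s=-w_J\alpha_{\tau(s)}\qquad(w\in W,\ s\in S).
\end{equation}
\end{lemma}

\begin{proof}
Let $w=f(x)$ have minimal length and let $J=\{s\mid\ell(sw)<\ell(w)\}$. For $s\in J$, minimality and Lemma~\ref{lem:panel} show that $sw=w\tau(s)$ and that $f$ is constant on the $s$-panel of $x$. So $f$ is constant on the $J$-residue of $x$.

Write $w=w_Ju$ with $u$ shortest in $W_Jw$. Since $w^{-1}=\tau(w)$, the right descents of $w$ are the elements of $\tau(J)$. If $u\neq1$, a right descent of $u$ is thus of the form $\tau(s)$ with $s\in J$. Then $u\tau(s)\in W_Jw\tau(s)=W_Jw$ is shorter than $u$, which is impossible. Hence $w=w_J$ and $\tau(J)=J$.

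Given $x\in M$, choose $x'$ with $\delta(x,x')=w_J$. Then $x'\in M$, and $x$ is opposite $\theta x'$ by (T1). So we may assume that $(x,\theta x')=(C^+,C^-)$. A chamber $y\in X^\pm$ lies in $\Sigma$ if and only if $\delta(y,C^\pm)=\delta^*(y,C^\mp)$. This shows that $x'=w_JC^+$ and $\theta x=w_JC^-$. These two opposite chambers span $\theta\Sigma$, so $\theta\Sigma=\Sigma$, and~\eqref{eq:theta} follows from Lemma~\ref{lem:flip}.
\end{proof}

Fix such a set $J$. Call $s\in S$ \textbf{real} if $s\notin J$ and $sw_J=w_J\tau(s)$, and let $S_r$ be the set of real generators. Comparing supports, we see that a real $s$ is fixed by $\tau$ and commutes with $w_J$. In the normalisation~\eqref{eq:theta}, $s$ is real if and only if $\theta\alpha_s=-\alpha_s$. In the next three lemmas we fix $x\in M$ and use this normalisation.

\begin{lemma}\label{lem:nonreal}
If $s$ is not real, then $U_{-\alpha_s}x\subseteq Kx$. So $Kx$ contains all chambers of the $s$-panel of $x$, with at most one exception.
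\end{lemma}

\begin{proof}
Let $R$ be the $J$-residue of $x$. Suppose that $g\in G/Z$ satisfies $gx\in M$, and that $z=g^{-1}\theta(g)$ stabilises $R$. Then $gR\subseteq M$, so for $y\in R$ we obtain from (T1)
\[
w_J=f(gy)=\delta^*(z^{-1}y,\theta y)=\delta(z^{-1}y,y)\,w_J.
\]
Thus $z$ acts trivially on $R$. Now let $u\in U_{-\alpha_s}$.

If $s\in J$, then $\theta\alpha_s=\alpha_s$. We take $g=u$. The element $z\in U_{-\alpha_s}$ acts trivially on $R$, so $z=1$ and $u\in K$.

If $s\notin J$, then $\beta=\theta(-\alpha_s)=w_J\alpha_{\tau(s)}$ is a positive root different from $\alpha_s$. Both $-\alpha_s$ and $\beta$ are made positive by $s$ and negative by $\tau(s)w_J$. So they form a prenilpotent pair, and any root $\gamma$ strictly between them satisfies $s\gamma>0$ and $\tau(s)w_J\gamma<0$. Since $\gamma\neq-\alpha_s,\beta$, this gives $\gamma>0$ and $w_J\gamma<0$. Hence $[U_{-\alpha_s},U_\beta]$ lies in the group $U_J$ generated by the positive root groups of type $J$.

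Take $g=u\theta(u)$, so that $gx=ux$. The element $z=g^{-1}\theta(g)$ is a commutator of $u$ and $\theta(u)$, so it lies in $U_J$. In particular it fixes $x$, and $f(gx)=\delta^*(z^{-1}x,\theta x)=w_J$. So $z$ acts trivially on $R$. As $U_J$ acts faithfully on $R$, we get $z=1$, that is, $g\in K$.
\end{proof}

At a real generator, $K\cap\psi_s(\SL_2(F))$ may act trivially on the panel, for instance when $F$ is imperfect of characteristic~$2$. The following lemma gets around this.

\begin{lemma}\label{lem:orbits}
The set $\cC(x)=K\cdot\{wC^+\mid w\in W_{S_r}\}$ is contained in $M$, is extendable, and is a finite union of $K$-orbits.
\end{lemma}

\begin{proof}
For $w\in W_{S_r}$ we have $f(wC^+)=w^{-1}w_J\tau(w)=w_J$. Extendability is clear for panels of real type. For the other panels it follows from Lemma~\ref{lem:nonreal}, applied at each chamber of $\cC(x)$.

Let $\tilde W$ be generated by the elements $r_s=\psi_s\mat{0}{1}{-1}{0}$ with $s\in S_r$, and put $z(g)=g^{-1}\theta(g)$. By~\eqref{eq:theta}, $r_s$ and $\theta(r_s)$ act in the same way on $\Sigma$. So $z(r_s)\in T$, and $\theta$ commutes with the action of $\tilde W$ on $T$. Choose a finitely generated subgroup $\Lambda\leq F^\times$ such that the image $T_1$ of $\Z^n\otimes\Lambda$ in $T$ contains every $z(r_s)$. Then $T_0=T_1\theta(T_1)$ is a finitely generated abelian group, invariant under $\tilde W$ and $\theta$.

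The identities $z(gg')=g'^{-1}z(g)g'z(g')$ and $\theta(z(g))=z(g)^{-1}$ show that $z$ maps $\tilde W$ into $L=\{t\in T_0\mid\theta(t)=t^{-1}\}$. For $g\in\tilde W$ and $t\in L$ we have $z(gt)=z(g)t^{-2}$ and $gtC^+=gC^+$. Moreover $z(g)=z(g')$ implies $g'\in Kg$. Thus the $K$-orbit of $gC^+$ depends only on the class of $z(g)$ in the finite group $L/L^2$.
\end{proof}

\begin{lemma}\label{lem:real}
Assume that $F$ is infinite. Let $s$ be real and let $P$ be the $s$-panel of $x$. Then $P$ contains at least three chambers of $M$. Moreover, every $t\in K\cap T$ which fixes $Kx$ pointwise satisfies $\alpha_s(t)^2=1$.
\end{lemma}

\begin{proof}
Identify $P$ with $F\cup\{\infty\}$ by means of $\psi_s$, so that $x=\infty$ and $sC^+=0$. An element $t\in T$ acts by $\xi\mapsto\alpha_s(t)\xi$. The involution $\iota$ of Lemma~\ref{lem:panel}(ii) swaps $0$ and $\infty$. It normalises $\mathrm{PSL}_2(F)$, because $\theta$ swaps $U_{\alpha_s}$ and $U_{-\alpha_s}$. By the classical description of the automorphisms of $\mathrm{PSL}_2(F)$ \cite[Ch.~IV]{Die}, $\iota$ lies in $\mathrm{P\Gamma L}_2(F)$. Hence $\iota(\xi)=a/\bar\xi$, where the bar is a field automorphism of order at most $2$ and $a$ lies in its fixed field $F_0$. The field $F_0$ is infinite, so $\iota$ moves infinitely many points, and these belong to $M$.

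If the bar is trivial, then $t$ commutes with $\xi\mapsto a/\xi$, whence $\alpha_s(t)^2=1$.

Assume that it is not trivial, and put $c=\mat{0}{a}{1}{0}$. The homomorphisms $m\mapsto\theta\psi_s(m)$ and $m\mapsto\psi_s(c\bar mc^{-1})$ induce the same action on $P$, so they agree modulo the centre of $\psi_s(\SL_2(F))$. As $\SL_2(F)$ is perfect, they are equal. Therefore $\psi_s(m)\in K$ for every $m=\mat{p}{a\bar q}{q}{\bar p}$ of determinant $1$. Choose $\mu\in F$ with $\mu+\bar\mu\neq0$, and then $\lambda\in F_0^\times$ with $a\lambda^2\neq\mu\bar\mu,-\mu^2$. Let $m_0=\mat{\mu}{a\lambda}{\lambda}{\bar\mu}$. The matrix $m=m_0^2/\det m_0$ has the required form, and
\[
m\cdot\infty=\frac{\mu^2+a\lambda^2}{\lambda(\mu+\bar\mu)}\notin\{0,\infty\}.
\]
This chamber lies in $Kx$, so it is fixed by $t$, and $\alpha_s(t)=1$.
\end{proof}

\subsection{Symmetric subgroups}\label{sec:main}

\begin{proof}[Proof of the Main Theorem]
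We first construct a set $\cC$ satisfying the hypotheses of Proposition~\ref{prop:ext} for $K$.

If $F$ is infinite, Lemmas~\ref{lem:nonreal} and~\ref{lem:real} provide three chambers $x_1,x_2,x_3\in M$ in one panel. By Lemma~\ref{lem:orbits} we may take $\cC=\cC(x_1)\cup\cC(x_2)\cup\cC(x_3)\subseteq M$.

If $F$ is finite, we take $\cC=\{x\mid\ell(f(x))\leq r\}$, with $r$ so large that $\cC$ contains a whole panel. This set is extendable by Lemma~\ref{lem:panel} and thickness. If $f(y)=f(x)$, then by (T2) there is $g\in G/Z$ with $(y,\theta y)=g(x,\theta x)$. The element $g^{-1}\theta(g)$ determines the coset $Kg$ and lies in the stabiliser of $(x,\theta x)$, which is finite by (T2). So $\cC$ is a finite union of $K$-orbits.

Thus $K$ is not virtually cyclic, and there is a straight pair $(h,x)$ with $h\in K$ and $x\in\cC$. For each chamber $y$, the group $K_y$ fixes $\theta y$, so the chain condition holds by Lemma~\ref{lem:noeth}. Let $N$ be the normal subgroup of $K$ fixing $x$ given by Proposition~\ref{prop:wpd}.

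We claim that $N$ is finite. This is clear from (T2) if $F$ is finite, so assume that $F$ is infinite. Then $x\in M$, and we normalise as in Lemma~\ref{lem:min}. Being normal, $N$ fixes the $K$-orbit of each chamber that it fixes. So by Lemma~\ref{lem:nonreal}, if $N$ fixes $y\in M$ and $s$ is not real, then $N$ fixes the $s$-panel of $y$ pointwise. It follows that $N$ fixes the $J$-residue of $x$ pointwise. Hence it fixes $C^+$ and $\theta(w_JC^+)=C^-$, that is, $N\leq T$. For $t\in N$ we now have $\alpha_s(t)=1$ if $s$ is not real, and $\alpha_s(t)^2=1$ if $s$ is real, by Lemma~\ref{lem:real}. An element of $T$ is determined modulo $Z$ by the values $\alpha_s(t)$, so $|N|\leq2^n$.

Therefore $K$ itself acts on $Y((X^+)^N)$ with a loxodromic WPD element, and $K$ is acylindrically hyperbolic.

The group $G^\theta/(G^\theta\cap Z)$ is a normal subgroup of $K$. It contains the square of each element of $K$. Indeed, if $g\in G$ and $\theta(g)=gz$ with $z\in Z$, then $\theta(z)=z^{-1}$ and so $g^2z\in G^\theta$. In particular it contains $h^2$ and is infinite. Infinite normal subgroups of acylindrically hyperbolic groups are acylindrically hyperbolic \cite[Cor.~1.5]{Os}, which proves the first assertion.

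If $G^\theta\cap Z$ is finite, a loxodromic WPD element of the quotient lifts to one of $G^\theta$. If it is infinite, then $G^\theta$ has an infinite abelian normal subgroup, and so is not acylindrically hyperbolic by the result just quoted.
\end{proof}

\begin{remark}
For finite $F$ the proof that $K$ is acylindrically hyperbolic uses only Lemma~\ref{lem:panel}, transitivity on pairs of given codistance, and finiteness of their stabilisers. It therefore applies to any group with a twin root datum of admissible type whose torus and root groups are finite. This includes almost split Kac--Moody groups over finite fields whose relative Weyl group is admissible.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:subgroups}]
For $x\in X^+$ we have $H_x\leq\theta(G_x)$, which is a conjugate of $B^-$. By Lemma~\ref{lem:noeth} the chain condition holds and chamber stabilisers are solvable. Now apply Theorem~\ref{thm:chain}. A subgroup with a finite orbit on $X^+$ is virtually solvable, and so is $H$ if $H/N$ is virtually cyclic.
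\end{proof}

\subsection{Orthogonal forms}

Let $\omega$ be the Chevalley involution of $G$. It inverts $T$ and acts on each $\psi_s(\SL_2(F))$ as transpose-inverse.

\begin{proof}[Proof of Corollary~\ref{cor:real}]
The non-zero sums of squares form a subgroup $\Lambda\leq F^\times$ which is closed under addition. Put $T_+=\Z^n\otimes\Lambda\leq T$. We claim that every chamber of $X^+$ can be written as $gC^+$ with $\omega(g)^{-1}g\in T_+$.

This holds for $C^+$. Suppose that $\omega(g)^{-1}g=t\in T_+$, let $s\in S$, and put $D=\mathrm{diag}(\alpha_s(t),1)$. The quadratic form defined by $D$ takes values in $\Lambda$ on non-zero vectors. So every chamber $s$-adjacent to $gC^+$ equals $g'C^+$ with $g'=g\psi_s(m)$, for some $m\in\SL_2(F)$ whose columns are orthogonal for this form. Then
\[
\omega(g')^{-1}g'=\psi_s(m^{\mathsf T})\,t\,\psi_s(m)=t\,\psi_s(D^{-1}m^{\mathsf T}Dm).
\]
The matrix $D^{-1}m^{\mathsf T}Dm$ is diagonal with entries in $\Lambda$, and the claim follows by induction along galleries.

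For such a $g$ we have $\omega(gC^+)=gC^-$, and $\omega$ inverts $gTg^{-1}$. So the stabiliser of $gC^+$ in $\mathcal K_A(F)$ is the $2$-torsion subgroup of $gTg^{-1}$, of order $2^n$. By Theorem~\ref{thm:acyl} the action on $Y(X^+)$ is acylindrical.

By \cite[Th.~1.1]{Os}, a group acting acylindrically with unbounded orbits on a hyperbolic space is virtually cyclic or acts non-elementarily. This gives the assertion on subgroups. The proof of the Main Theorem shows that $\mathcal K_A(F)$ contains a loxodromic element and is not virtually cyclic, so its action is non-elementary.
\end{proof}

\end{document}
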